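\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\Z{\mathbb{Z}}
\newcommand\T{\mathbb{T}}
\newcommand\G{\mathcal{G}}
\newcommand\F{\mathcal{F}}
\newcommand\B{\mathfrak{B}}
\newcommand\ev[2]{\langle#1,#2\rangle}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Hardy's uncertainty principle for indefinite quadratic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{42B10; 32A15; 32U05; 42A50; 30H20}
\keywords{Hardy's uncertainty principle; indefinite quadratic forms; Bargmann transform; Phragm\'en-Lindel\"of principle on cones; conjugate functions.}

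\begin{abstract}
We characterize the threshold for the existence of a nonzero function on $\R^d$ with
\[
e^{|q|}f\in L^2,\qquad e^{|q'|}\widehat f\in L^2,
\]
where $q$ and $q'$ are arbitrary real quadratic forms. It depends only on the eigenvalues of the product of the two matrices, through one universal function of their arguments. Gaussians detect the threshold exactly when an eigenvalue of largest modulus is real. In every other case they are not extremal. The proofs rest on the Bargmann transform and on an optimal Phragm\'en-Lindel\"of principle for cones in $\C^{2d}$.
\end{abstract}

\maketitle

\section{Introduction}

Hardy's uncertainty principle \cite{Hardy} says that no function beats the Gaussians in simultaneous time and frequency decay. Let us recall its matrix form. We use the Fourier transform
\[
\F f(\xi)=\widehat f(\xi)=(2\pi)^{-d/2}\int_{\R^d}f(x)e^{-ix\cdot\xi}\,dx .
\]
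For real symmetric $d\times d$ matrices $A$ and $B$, put $q_A(x)=\frac12Ax\cdot x$ and
\[
\G(A,B)=\{f\in L^2(\R^d)\mid e^{|q_A|}f\in L^2(\R^d),\ e^{|q_B|}\widehat f\in L^2(\R^d)\}.
\]
If $A$ and $B$ are positive definite, this space is non-trivial if and only if the spectral radius $r(AB)$ is less than $1$, and it then contains a Gaussian. See \cite{CP} for $d=1$, and \cite{BDJ,dGL,CGM} for versions in several variables.

For indefinite forms the weights equal $1$ on unbounded cones, and much less is known. This case was taken up by Demange \cite{Demange}, see also the survey \cite{BD}. He posed the problem of sorting all pairs of non-degenerate forms into subcritical, critical, and supercritical ones, and used the Bargmann transform to describe the solutions for several critical pairs.\footnote{Our account of \cite{BD,Demange} is from memory, and we have not been able to check the exact form in which the problem is stated there. No proof below relies on these works. We claim no novelty for Lemma \ref{l:Gauss}, nor for the case in which $AB$ is diagonalizable over $\R$.} To our knowledge the classification has remained open when $AB$ has non-real eigenvalues, already for the forms $x_1^2-x_2^2$ and $\xi_1\xi_2$ in the plane.

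There is a natural conjectural answer. For any $A$ and $B$, the space $\G(A,B)$ contains a Gaussian if and only if $r(AB)<1$ (Lemma \ref{l:Gauss}), and one would expect it to be trivial otherwise. Our first result shows that this is false. For $\lambda\in\C$, let
\[
J_\lambda=\begin{pmatrix}\Re\lambda&\Im\lambda\\ \Im\lambda&-\Re\lambda\end{pmatrix},
\]
so that $J_1J_\lambda$ has the eigenvalues $\lambda$ and $\overline\lambda$.

\begin{theorem}\label{t:example}
Let $\lambda\in\C\setminus\R$ with $|\lambda|=1$. There are $\delta>0$ and a nonzero $f\in L^2(\R^2)$ such that
\[
|f(x)|\lesssim e^{-(1+\delta)|q_{J_1}(x)|-\delta|x|^2}
\quad\mbox{and}\quad
|\widehat f(\xi)|\lesssim e^{-(1+\delta)|q_{J_\lambda}(\xi)|-\delta|\xi|^2}.
\]
\end{theorem}

For $\lambda=i$ the two forms are $\frac12(x_1^2-x_2^2)$ and $\xi_1\xi_2$.

Our second result identifies the true threshold. Let $H$ be the conjugate function operator on the complex space $L^2(\T)$, and put
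\[
\Sigma=\{(s,s')\in[-1,1]^2\mid ss'=0\}.
\]
Let $\mathcal T$ be the family of all operators $T=s'HsH$, where $(s,s'):\T\to\Sigma$ is measurable and $s,s'$ act by multiplication. Consider
\[
\Omega=\Big\{\mu\in\C\ \Big|\ \inf_{T\in\mathcal T}\ \inf_{\|Y\|=1}\|TY-\mu Y\|=0\Big\}.
\]
This is a closed subset of the closed unit disc. It is invariant under conjugation, since the operators are real, and under multiplication by numbers in $[-1,1]$. We define
\[
\varrho(\theta)=\max\{t\ge0\mid te^{i\theta}\in\Omega\},\qquad
\kappa(A,B)=\max_\lambda\,|\lambda|\,\varrho(\arg\lambda),
\]
where $\lambda$ runs over the eigenvalues of $AB$, and $\lambda=0$ contributes $0$. The function $\varrho$ does not depend on the dimension or on the forms.

\begin{theorem}\label{t:main}
Let $A$ and $B$ be real symmetric $d\times d$ matrices.
\begin{itemize}
\item[(i)] If $\kappa(A,B)<1$, the Schwartz functions in $\G(A,B)$ are dense in $L^2(\R^d)$.
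\item[(ii)] If $\kappa(A,B)>1$, or if $AB$ has a real eigenvalue of modulus at least $1$, then $\G(A,B)=\{0\}$.
\end{itemize}
\end{theorem}

No assumption of non-degeneracy or diagonalizability is needed. The next theorem compares $\kappa(A,B)$ with $r(AB)$.

\begin{theorem}\label{t:rho}
We have $\varrho(\theta)=1$ for $\theta\in\pi\Z$. There is a constant $c_0>0$ such that $c_0\le\varrho(\theta)<1$ for all other $\theta$.
\end{theorem}

Together, these results tell exactly when Gaussians are extremal.

\begin{corollary}\label{c:main}
Let $A$ and $B$ be real symmetric $d\times d$ matrices.
\begin{itemize}
\item[(i)] If $AB$ has a real eigenvalue of modulus $r(AB)$, then $\G(A,B)\ne\{0\}$ if and only if it contains a Gaussian, that is, if and only if $r(AB)<1$.
\item[(ii)] Otherwise $\kappa(A,B)<r(AB)$. For $1/r(AB)\le t<1/\kappa(A,B)$, the space $\G(tA,B)$ is dense in $L^2(\R^d)$ but contains no Gaussian.
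\item[(iii)] In every dimension, $r(AB)>1/c_0$ implies $\G(A,B)=\{0\}$.
\end{itemize}
\end{corollary}

Two points are not settled here. We have no closed formula for $\varrho$ off $\pi\Z$, and we do not decide the endpoint $\kappa(A,B)=1$ when it is reached only by non-real eigenvalues.

Our method is modelled on that of Neyt, Toft, and Vindas \cite{NTV}, who treat functions of nearly Gaussian decay on the line. They pass to the Bargmann transform and bound its growth a priori by a first Phragm\'en-Lindel\"of argument. They then apply a second Phragm\'en-Lindel\"of principle, whose exact range of validity they determine. Here the two steps are Lemma \ref{l:apriori} and Theorem \ref{t:PL}.

The paper is organized as follows. Section \ref{sec:prelim} collects facts on entire functions of order two. Section \ref{sec:PL} contains the Phragm\'en-Lindel\"of theorem. Theorems \ref{t:example} and \ref{t:main} are proved in Section \ref{sec:proofs}, and Theorem \ref{t:rho} and the corollary in Section \ref{sec:rho}.

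Several other ideas are borrowed. Ambiguity functions were used for uncertainty principles of this type in \cite{BDJ}. The duality between conjugate function inequalities and subharmonic minorants is familiar from \cite{Pichorides}. Proposition \ref{p:transfer} adapts the Combes--Thomas method \cite{CT} and an argument on symmetrizable operators (cf.\ \cite{Lax}). The propagation step in Lemma \ref{l:apriori} is the one behind microlocal forms of Holmgren's theorem. For the wider literature on Hardy's theorem we refer to \cite{FBV}.

\section{Preliminaries: entire functions of order two}\label{sec:prelim}

We call a function $h$ on $\C^n$ \emph{homogeneous} if $h(tz)=t^2h(z)$ for all $t>0$. Let $F\not\equiv0$ be entire with $|F(z)|\lesssim e^{C|z|^2}$ for some $C$. Its \emph{indicator}
\[
h_F(z)=\limsup_{z'\to z}\,\limsup_{r\to\infty}\,r^{-2}\log|F(rz')|
\]
is homogeneous and plurisubharmonic, with $h_F(0)=0$. By Hartogs' lemma, a continuous homogeneous function $h$ satisfies $h_F\le h$ if and only if
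\begin{equation}\label{eq:Hartogs}
|F(z)|\lesssim_\varepsilon e^{h(z)+\varepsilon|z|^2},\qquad\forall\varepsilon>0 .
\end{equation}
See \cite[Chapter 1]{LG}. The function $g(\theta)=h_F(e^{i\theta}z)$ satisfies $g''+4g\ge0$ in the sense of distributions. Integration against $\sin2\theta$ over $[0,\pi/2]$ gives
\begin{equation}\label{eq:trig}
h_F(z)+h_F(iz)\ge0 .
\end{equation}

\begin{lemma}\label{l:real}
Let $F$ be as above and $L\in GL_n(\C)$. If $F$ is bounded on $L(\R^n)$, then $h_F\le0$ on $L(\R^n)$.
\end{lemma}

\begin{proof}
We may assume that $L$ is the identity. Let $x,v\in\R^n$ with $|v|=1$, and $0\le\delta<1$. In the upper half of the unit disc, the semicircle has harmonic measure at most $2\delta$ at the point $i\delta$. The two-constants theorem for $\zeta\mapsto F(r(x+\zeta v))$ gives
\[
\log|F(r(x+i\delta v))|\le O(1)+2\delta Cr^2(|x|+1)^2 .
\]
Divide by $r^2$, let $r\to\infty$, and then let $x+i\delta v$ tend to a real point.
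\end{proof}

Entire functions with a prescribed bound will come from the next two lemmas.

\begin{lemma}\label{l:Hormander}
Let $h$ be continuous and homogeneous on $\C^n$, with a plurisubharmonic minorant $u\not\equiv-\infty$. Then some entire function $F\not\equiv0$ satisfies \eqref{eq:Hartogs}.
\end{lemma}

\begin{proof}
By \cite[Theorems 4.4.4 and 4.4.5]{Hormander}, there is an entire $F\not\equiv0$ such that $|F|^2e^{-2u}(1+|z|^2)^{-3n}$ is integrable. Apply the mean value inequality on balls of radius $1$, and note that $\max_{|w-z|\le1}h(w)=h(z)+o(|z|^2)$.
\end{proof}

\begin{lemma}\label{l:Poletsky}
Let $h$ be continuous on $\C^n$. Suppose that $\int_\T h\circ z\ge0$ for every polynomial map $z:\C\to\C^n$ with $z(0)=0$. Then $h$ has a plurisubharmonic minorant $u\not\equiv-\infty$.
\end{lemma}

\begin{proof}
Let $u(w)$ be the infimum of the means of $h\circ z$ over $\T$, taken over all maps $z$ holomorphic near the closed unit disc with $z(0)=w$. Poletsky's theorem \cite{Poletsky} states that $u$ is plurisubharmonic or identically $-\infty$. Constant maps give $u\le h$, and approximation by Taylor polynomials gives $u(0)\ge0$.
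\end{proof}

\section{An optimal Phragm\'en-Lindel\"of type result on cones}\label{sec:PL}

Let $A$ and $B$ be real symmetric matrices. For $\tau\in\C$ we define the shears
\[
S_\tau(y,\eta)=(y,\eta+\tau Ay),\qquad S'_\tau(y,\eta)=(y-\tau B\eta,\eta)
\]
of $\C^{d}\times\C^d$. With $\mathbb S=\{\tau\in\C\mid|\Im\tau|\le1\}$, they sweep out the closed cone
\[
K(A,B)=\bigcup_{\tau\in\mathbb S}\big(S_\tau\R^{2d}\cup S'_\tau\R^{2d}\big).
\]
This cone is the zero set of the Lipschitz function
\[
\Delta(y,\eta)=\min_{(s,s')\in\Sigma}\big(|\Im\eta-sA\Re y|+|\Im y-s'B\Re\eta|\big).
\]
Note that $\Delta^2$ is homogeneous and that $\Delta(z)\le2|\Im z|$. The following theorem says when boundedness on such a cone forces a function with Gaussian decay on $\R^{2d}$ to vanish.

\begin{theorem}\label{t:PL}
The following statements are equivalent:
\begin{itemize}
\item[(I)] $\kappa(A,B)<1$.
\item[(II)] For some $t>1$ there is an entire function $F\not\equiv0$ on $\C^{2d}$ which is bounded on $K(tA,tB)$ and satisfies, for some $c,C>0$,
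\begin{equation}\label{eq:GS}
|F(z)|\lesssim e^{-c|\Re z|^2+C|\Im z|^2},\qquad z\in\C^{2d}.
\end{equation}
\end{itemize}
Moreover, $F$ can then be chosen with $|F(z)|\lesssim e^{-|z|^2/2}$ on $K(tA,tB)$.
\end{theorem}

We first express (I) in terms of analytic discs. In this section $\|\cdot\|$ is the $L^2$-norm on $\T$ with respect to normalized measure.

\begin{lemma}\label{l:discs}
We have $\kappa(A,B)<1$ if and only if there is $C>0$ such that
\begin{equation}\label{eq:discs}
\|z\|\le C\|\Delta\circ z\|
\end{equation}
for every polynomial map $z:\C\to\C^{2d}$ with $\Re z(0)=0$.
\end{lemma}

\begin{proof}
Since $\Delta$ is Lipschitz, we may allow in \eqref{eq:discs} all $z$ in the Hardy space $H^2$ with $\Re z(0)=0$. Their boundary values are exactly the functions
\[
z=(-HY+iY,\,-HN+iN),\qquad Y,N\in L^2(\T;\R^d),
\]
and $\|z\|\asymp\|Y\|+\|N\|$. The minimizer in the definition of $\Delta$ can be chosen measurably. Hence \eqref{eq:discs} is equivalent to
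\begin{equation}\label{eq:system}
\|Y\|+\|N\|\lesssim\|R_1\|+\|R_2\|,\qquad R_1=N+sAHY,\quad R_2=Y+s'BHN,
\end{equation}
uniformly over all measurable $(s,s'):\T\to\Sigma$. Let $T=s'HsH$ act componentwise. Then
\[
Y-TBAY=R_2-s'BHR_1,\qquad N=R_1-sAHY .
\]
For given $Y$ we can choose $N$ so that $R_1=0$. Thus \eqref{eq:system} is equivalent to
\begin{equation}\label{eq:vector}
\|Y\|\lesssim\|Y-TBAY\|,\qquad\mbox{uniformly in }T\in\mathcal T .
\end{equation}
All operators here are real, so we may allow $\C^d$-valued $Y$.

Now \eqref{eq:vector} holds if and only if, for each eigenvalue $\lambda$ of $BA$, the scalar estimate $\|Y\|\lesssim\|Y-\lambda TY\|$ holds uniformly in $T$. For necessity, take $Y$ parallel to an eigenvector. For sufficiency, put $BA$ in triangular form and estimate the components one at a time, using $\|T\|\le1$. The scalar estimate is trivial for $\lambda=0$. For $\lambda\ne0$ it says that $1/\lambda\notin\Omega$, which is the same as $|\lambda|\varrho(\arg\lambda)<1$. Finally, $BA$ and $AB$ have the same eigenvalues.
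\end{proof}

\begin{proof}[Proof of Theorem \ref{t:PL}]
(I) $\Rightarrow$ (II). Choose $t>1$ with $\kappa(tA,tB)=t^2\kappa(A,B)<1$, and let $\Delta$ and $C$ in \eqref{eq:discs} refer to the pair $(tA,tB)$. Then $h(z)=-|z|^2+C^2\Delta(z)^2$ satisfies the hypothesis of Lemma \ref{l:Poletsky}. Lemma \ref{l:Hormander} provides an entire $F\not\equiv0$ with
\[
|F(z)|\lesssim e^{-\frac12|z|^2+C^2\Delta(z)^2}.
\]
This gives (II) and the last assertion.

(II) $\Rightarrow$ (I). Let $u=h_F$. By \eqref{eq:GS} we have $u<0$ on $\R^{2d}\setminus\{0\}$, so \eqref{eq:trig} gives $u\ge0$ on $i\R^{2d}$. By Lemma \ref{l:real}, $u\le0$ on $K(tA,tB)$.

Fix $w\in\R^{2d}\setminus\{0\}$. The function $\tau\mapsto u(S_\tau w)$ is subharmonic or identically $-\infty$. It is non-positive for $|\Im\tau|\le t$ and negative at $\tau=0$. By the maximum principle it is negative on $\mathbb S$. The same holds for $S'_\tau$, and therefore $u<0$ on $K(A,B)\setminus\{0\}$.

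By upper semicontinuity, there is $c_1>0$ such that $u<-c_1$ near the intersection of $K(A,B)$ with the unit sphere. On the rest of the sphere $u$ is bounded above and $\Delta$ is bounded away from zero. So, for some $C_1$,
\[
u(z)\le-c_1|z|^2+C_1\Delta(z)^2,\qquad z\in\C^{2d}.
\]
If $z$ is a polynomial map with $\Re z(0)=0$, the sub-mean value inequality yields
\[
0\le u(z(0))\le-c_1\|z\|^2+C_1\|\Delta\circ z\|^2 .
\]
This is \eqref{eq:discs}, and (I) follows from Lemma \ref{l:discs}.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

We begin by moving the problem to phase space. For $w=(y,\eta)\in\R^{2d}$, let
\[
W(w)f(x)=e^{i\eta\cdot(x-y/2)}f(x-y).
\]
With $\sigma((y,\eta),(y',\eta'))=\eta\cdot y'-\eta'\cdot y$, one has
\begin{equation}\label{eq:Weyl}
W(w)W(w')=e^{\frac i2\sigma(w,w')}W(w+w'),\qquad \F W(y,\eta)=W(\eta,-y)\F .
\end{equation}
Put $U_\tau=e^{i\tau q_A}$ and $U'_\tau=\F^{-1}e^{i\tau q_B}\F$. A direct computation shows that
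\begin{equation}\label{eq:cov}
U_\tau W(w)U_{-\tau}=W(S_\tau w),\qquad U'_\tau W(w)U'_{-\tau}=W(S'_\tau w),\qquad\tau\in\R .
\end{equation}

We shall use two standard facts from \cite[Chapter 1]{Folland}. The first is Moyal's identity: the function $w\mapsto\ev{W(w)f}{g}$ has $L^2$-norm $(2\pi)^{d/2}\|f\|_2\|g\|_2$. The second concerns the map
\[
p\mapsto R_p=\int_{\R^{2d}}p(w)W(w)\,dw .
\]
It is injective and bounded from $L^1(\R^{2d})$ to the compact operators on $L^2(\R^d)$, and $R_p$ has a Schwartz kernel if $p$ is a Schwartz function.

A Banach space valued function of $\tau\in\R$ is said to \emph{extend to $\mathbb S$} if it has a continuous extension to $\mathbb S$ that is holomorphic in the interior. We call $p\in L^1(\R^{2d})$ \emph{$(A,B)$-analytic} if both $\tau\mapsto p\circ S_\tau$ and $\tau\mapsto p\circ S'_\tau$ extend to $\mathbb S$ as $L^1$-valued functions.

\begin{proposition}\label{p:transfer}
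\leavevmode
\begin{itemize}
\item[(i)] If $\G(A,B)\ne\{0\}$, there is a nonzero $(A,B)$-analytic function $p\ge0$.
\item[(ii)] If $p\ne0$ is $(A,B)$-analytic, then $P=R_p^*R_p$ has a positive eigenvalue, and every eigenfunction for such an eigenvalue belongs to $\G(A,B)$.
\end{itemize}
\end{proposition}

\begin{proof}
We treat $A$ and $S_\tau$. The argument for $B$ and $S'_\tau$ is the same after conjugation by $\F$.

(i) Let $0\ne f\in\G(A,B)$ and $b(w)=\ev{W(w)f}{f}$. The $L^2$-valued function $\tau\mapsto U_\tau f$ extends to $\mathbb S$. Put
\begin{equation}\label{eq:btau}
b_\tau(w)=\ev{W(w)U_{-\tau}f}{U_{-\overline\tau}f},\qquad\tau\in\mathbb S .
\end{equation}
By \eqref{eq:cov} and Moyal's identity, $b_\tau$ is an $L^2$-valued extension of $b\circ S_\tau$ to $\mathbb S$. Hence $p=|b|^2$ has the required property, with the extension $b_\tau\overline{b_{\overline\tau}}$.

(ii) The operator $P$ is compact, positive, and nonzero, so it has a positive eigenvalue $\mu$. For real $\tau$ we have $U_\tau R_pU_{-\tau}=R_{p\circ S_{-\tau}}$. This extends to $\mathbb S$ as a family $Q_\tau$ of compact operators. Thus $U_\tau PU_{-\tau}$ extends as the family of compact operators $P_\tau=(Q_{\overline\tau})^*Q_\tau$.

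If $g,g'\in L^2(\R^d)$ have compact support, then
\[
\int_{\R^d}e^{i\tau q_A}(Pg)\,\overline{g'}\,dx=\ev{P_\tau(e^{i\tau q_A}g)}{g'}
\]
for real $\tau$, and hence for all $\tau\in\mathbb S$. Taking $\tau=\mp i$ we get
\[
e^{\pm q_A}Pg=P_{\mp i}(e^{\pm q_A}g).
\]
It follows that $P$ restricts to a compact operator on the Hilbert space $X=L^2(\R^d,e^{2|q_A|}dx)$.

Let $E\subset L^2(\R^d)$ be the eigenspace of $P$ for $\mu$. Each $f\in E$ defines a bounded functional $\ev{\cdot}{f}$ on $X$ that annihilates $(P-\mu)X$. Since $X$ is dense in $L^2(\R^d)$, this functional is nonzero when $f\ne0$. The Fredholm alternative on $X$ now gives
\[
\dim E\le\operatorname{codim}_X(P-\mu)X=\dim(E\cap X).
\]
Therefore $E\subset X$.
\end{proof}

Integrable functions can be pushed forward under linear maps. This lets us isolate a single eigenvalue, whatever the Jordan structure of $AB$.

\begin{lemma}\label{l:reduction}
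Suppose that $\G(A,B)\ne\{0\}$, and let $\lambda\ne0$ be an eigenvalue of $AB$. If $\lambda\in\R$, then $|\lambda|<1$. If $\lambda\notin\R$, then $\G(J_1,J_\lambda)\ne\{0\}$.
\end{lemma}

\begin{proof}
Choose $v\ne0$ with $BAv=\lambda v$, real if $\lambda$ is real, and put $u=Av$. Then $u\ne0$, $Bu=\lambda v$, and $ABu=\lambda u$. Define
\[
\Pi(y,\eta)=
\begin{cases}
(u\cdot y;\ v\cdot\eta),&\lambda\in\R,\\
(\Re u\cdot y,\ \Im u\cdot y;\ \Re v\cdot\eta,\ -\Im v\cdot\eta),&\lambda\notin\R .
\end{cases}
\]
This map is onto $\R^2$ or $\R^4$, respectively. In the second case this is because an eigenvector of a real matrix for a non-real eigenvalue has linearly independent real and imaginary parts.

We have $v\cdot Ay=u\cdot y$ and $u\cdot B\eta=\lambda\,v\cdot\eta$. These identities say that $\Pi$ intertwines the real shears of $(A,B)$ with those of $(A_0,B_0)$, where $(A_0,B_0)=(1,\lambda)$ in the first case and $(A_0,B_0)=(J_1,J_\lambda)$ in the second. Push-forward under $\Pi$ is bounded between the $L^1$-spaces and preserves integrals. As all shears preserve Lebesgue measure, it intertwines their actions on $L^1$.

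Consequently, the function $p\ge0$ from Proposition \ref{p:transfer}(i) is mapped to a nonzero $(A_0,B_0)$-analytic function. By Proposition \ref{p:transfer}(ii), $\G(A_0,B_0)\ne\{0\}$. For real $\lambda$, the Cowling--Price theorem \cite{CP} states that $\G(1,\lambda)=\{0\}$ when $|\lambda|\ge1$.
\end{proof}

It remains to study the pairs $(J_1,J_\lambda)$, and from now on we work in the plane until the proof of Theorem \ref{t:main}. If $\theta=\arg\lambda$, the eigenlines of $J_\lambda$ have angles $\theta/2$ and $\theta/2+\pi/2$, and the null lines of $q_{J_\lambda}$ have angles $\theta/2\pm\pi/4$. So for $\lambda\notin\R$, the matrices $J_1$ and $J_\lambda$ share neither an eigenline nor a null line.

The \emph{Bargmann transform} \cite{Bargmann} of $f\in L^2(\R^2)$ is the entire function
\[
\B f(z)=\pi^{-1/2}\int_{\R^2}f(x)e^{-\frac12(z\cdot z+|x|^2)+\sqrt2\,x\cdot z}\,dx,\qquad z\in\C^2 .
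\]
It satisfies $\B\widehat f(z)=\B f(-iz)$. With $\phi(x)=\pi^{-1/2}e^{-|x|^2/2}$,
\begin{equation}\label{eq:STFT}
|\ev{f}{W(y,\eta)\phi}|=e^{-\frac14(|y|^2+|\eta|^2)}\Big|\B f\Big(\frac{y-i\eta}{\sqrt2}\Big)\Big| .
\end{equation}
An entire $F$ with $|F(z)|\lesssim e^{a|z|^2}$ for some $a<1/2$ equals $\B f$ for
\begin{equation}\label{eq:inverse}
f(x)=\frac{\phi(x)}{2\pi}\int_{\R^2}F(\sqrt2\,x+iy)e^{-|y|^2/2}\,dy .
\end{equation}
For monomials this is the classical integral formula for Hermite functions, and the general case follows by summing the Taylor series.

\begin{lemma}\label{l:apriori}
Let $\lambda\notin\R$ and $0\ne f\in\G(J_1,J_\lambda)$. Then $b(w)=\ev{W(w)f}{f}$ extends to an entire function on $\C^4$ which satisfies \eqref{eq:GS} and is bounded on $K(J_1,J_\lambda)$.
\end{lemma}

\begin{proof}
Write $q=q_{J_1}$, $q'=q_{J_\lambda}$, and $V(w)=\ev{f}{W(w)\phi}$. Our main task is to show that
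\begin{equation}\label{eq:Vdecay}
|V(w)|\lesssim e^{-c|w|^2}\qquad\mbox{for some }c>0 .
\end{equation}
Put
\[
m(y)=\inf_{x\in\R^2}\Big(|q(x)|+\frac12|x-y|^2\Big),
\]
and define $m'$ in the same way from $q'$. These functions are continuous and homogeneous, and they vanish exactly where $q$ and $q'$ do. The Cauchy--Schwarz inequality gives $|V(y,\eta)|\lesssim_\varepsilon e^{-(1-\varepsilon)m(y)}$ for every $\varepsilon\in(0,1)$. By \eqref{eq:Weyl}, the same bound holds with $m'(\eta)$ in place of $m(y)$. In view of \eqref{eq:STFT},
\begin{equation}\label{eq:omega}
\omega(y,\eta):=h_{\B f}\Big(\frac{y-i\eta}{\sqrt2}\Big)-\frac{|y|^2+|\eta|^2}4\le-\max\{m(y),m'(\eta)\}.
\end{equation}

We claim that $\omega<0$ off the origin. Suppose that $\omega(y_0,\eta_0)=0$ with $y_0\ne0$. Then $q(y_0)=0$. A unit vector $\nu\perp y_0$ spans the other null line of $q$, so $q'(\nu)\ne0$. In orthonormal coordinates along $y_0$ and $\nu$ we have $|q(x)|=a|x_1x_2|$ with $a>0$. Let $y=y_0+\alpha\nu$ with $\alpha$ real and small. If $|x-y|\le|\alpha|$, then $a|x_1|\ge|\alpha|$, whence
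\[
|q(x)|+\frac12|x-y|^2\ge|\alpha x_2|+\frac12(x_2-\alpha)^2\ge\frac{\alpha^2}2 .
\]
The same lower bound is obvious for all other $x$. Thus $m(y_0+\alpha\nu)\ge\alpha^2/2$.

Now consider
\[
g(\alpha-i\beta)=\omega(y_0+\alpha\nu,\eta_0+\beta\nu)+\frac{\alpha^2}2 .
\]
This is the sum of the restriction of $h_{\B f}$ to a complex line, the harmonic function $(\alpha^2-\beta^2)/4$, and an affine function. So $g$ is subharmonic. It is non-positive near $0$ and $g(0)=0$, hence it vanishes near $0$. Taking $\alpha=0$ in \eqref{eq:omega}, we find that $q'(\eta_0+\beta\nu)=0$ for all small $\beta$. This contradicts $q'(\nu)\ne0$. The case $\eta_0\ne0$ is excluded in the same way, with the roles of $(q,\alpha)$ and $(q',\beta)$ exchanged.

By upper semicontinuity and homogeneity, the claim gives $h_{\B f}(z)\le a'|z|^2$ for some $a'<1/2$. Then \eqref{eq:Hartogs} and \eqref{eq:STFT} yield \eqref{eq:Vdecay}.

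Moyal's identity implies $f=(2\pi)^{-2}\int V(w)W(w)\phi\,dw$. Using \eqref{eq:Weyl} and $\ev{W(w)\phi}{\phi}=e^{-|w|^2/4}$, we obtain for real $z$
\[
b(z)=(2\pi)^{-4}\iint V(w)\overline{V(w')}\,e^{-\frac14\zeta\cdot\zeta+\frac i2\sigma(z,w)-\frac i2\sigma(w',z+w)}\,dw\,dw',
\]
where $\zeta=z+w-w'$. For complex $z$, the modulus of the exponential is at most
\[
\exp\Big(-\frac14|\Re z+w-w'|^2+\frac14|\Im z|^2+\frac12|\Im z|(|w|+|w'|)\Big).
\]
By \eqref{eq:Vdecay}, the integral defines an entire function satisfying \eqref{eq:GS}.

Finally, let $w\in\R^4$. By analytic continuation, $b(S_\tau w)$ is given by \eqref{eq:btau} for all $\tau\in\mathbb S$. Hence $|b(S_\tau w)|\le\|e^{|q|}f\|_2^2$. Likewise, $|b(S'_\tau w)|\le\|e^{|q'|}\widehat f\|_2^2$.
\end{proof}

The last lemma explains why Gaussians can be beaten. On a single complex line, \eqref{eq:trig} forbids an indicator to be negative in both a real and an imaginary direction. There is no such obstruction between different lines.

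\begin{lemma}\label{l:psh}
Let $e_1,\dots,e_4\in\R^2$ be pairwise non-parallel unit vectors. There is a continuous homogeneous plurisubharmonic function $v$ on $\C^2$ such that
\[
v(z)=-|z|^2,\qquad z\in\R e_1\cup\R e_2\cup i\R e_3\cup i\R e_4 .
\]
\end{lemma}

\begin{proof}
Let $Q(z)=\prod_{j=1}^4\det(z,e_j)$ and $\psi(z)=|Q(z)|^{1/4}|z|$. Then $\psi$ is continuous, homogeneous, and plurisubharmonic, because $\log\psi$ is plurisubharmonic. Where $Q\ne0$,
\[
\sum_{j,k}\frac{\partial^2\psi}{\partial z_j\partial\overline z_k}\,a_j\overline a_k
=\psi\Big(\sum_{j,k}\frac{\partial^2\log|z|}{\partial z_j\partial\overline z_k}\,a_j\overline a_k
+\Big|\sum_j\frac{\partial\log\psi}{\partial z_j}\,a_j\Big|^2\Big).
\]
The first term in the bracket is non-negative and vanishes only for $a\in\C z$. The second equals $1$ for $a=z$. So $\psi$ is strictly plurisubharmonic where $Q\ne0$.

Choose a smooth real function $\chi$ on $\C^2\setminus\{0\}$, constant on complex lines through $0$, which equals $-1$ near $\C e_1\cup\C e_2$ and $1$ near $\C e_3\cup\C e_4$. Put
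\[
v(z)=\chi(z)\Re(z\cdot z)+C\psi(z),\qquad v(0)=0 .
\]
The first term is pluriharmonic off the support of $d\chi$. That support meets the unit sphere in a compact set on which $Q\ne0$. For large $C$, therefore, $v$ is plurisubharmonic on $\C^2\setminus\{0\}$. Being continuous, it is plurisubharmonic on $\C^2$. It takes the stated values because $\psi=0$ on each $\C e_j$.
\end{proof}

We can now prove the first two theorems.

\begin{proof}[Proof of Theorem \ref{t:example}]
Let $e_1,e_2$ be orthonormal eigenvectors of $J_1$, let $e_3,e_4$ be orthonormal eigenvectors of $J_\lambda$, and take $v$ from Lemma \ref{l:psh}. By continuity and homogeneity, there are an open cone $\Gamma\subset\R^2\setminus\{0\}$ containing $\pm e_1,\pm e_2$ and a constant $M>0$ such that $v(z)\le M|z|^2$ on $\C^2$ and
\[
v(x+iy)\le-\frac12|x|^2+M|y|^2,\qquad x\in\Gamma,\ y\in\R^2 .
\]
Let $\varepsilon>0$ satisfy $\varepsilon M+\varepsilon^2<1/2$. Lemma \ref{l:Hormander} gives an entire $F\not\equiv0$ with $|F(z)|\lesssim e^{\varepsilon v(z)+\varepsilon^2|z|^2}$. Then $F=\B f$ for a nonzero $f\in L^2(\R^2)$, and \eqref{eq:inverse} shows that
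\[
|f(x)|\lesssim
\begin{cases}
e^{-(\frac12+\varepsilon-2\varepsilon^2)|x|^2},&x\in\Gamma,\\
e^{-(\frac12-2\varepsilon M-2\varepsilon^2)|x|^2},&x\in\R^2 .
\end{cases}
\]
We have $|q_{J_1}(x)|\le|x|^2/2$, with equality only on $\R e_1\cup\R e_2$. So $|q_{J_1}(x)|\le(1/2-\gamma)|x|^2$ off $\Gamma$, for some $\gamma>0$ independent of $\varepsilon$. The required bound for $f$ follows if we take first $\varepsilon$ and then $\delta$ small enough.

Since $\B\widehat f(z)=F(-iz)$ and $v(-iz)=-|z|^2$ on $\R e_3\cup\R e_4$, the same argument applies to $\widehat f$ and $J_\lambda$. We choose $\varepsilon$ and $\delta$ small enough for both.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
(i) Let $F$ be as in the last assertion of Theorem \ref{t:PL}. For $a\in\R^{2d}$, put $p_a(z)=e^{i\sigma(a,z)}F(z)$. By \eqref{eq:GS} and Cauchy's inequalities, $p_a$ restricts to a nonzero Schwartz function on $\R^{2d}$. For $\tau$ in a compact subset of $\mathbb S$, the functions $p_a(S_\tau w)$ and $p_a(S'_\tau w)$ are dominated by a fixed Gaussian in $w\in\R^{2d}$. Hence $p_a$ is $(A,B)$-analytic.

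Let $f$ be an eigenfunction of $R_{p_0}^*R_{p_0}$ for a positive eigenvalue. This operator has a Schwartz kernel, so $f$ is a Schwartz function. By \eqref{eq:Weyl}, $R_{p_a}=W(a)R_{p_0}W(a)^{-1}$. Proposition \ref{p:transfer}(ii) therefore gives $W(a)f\in\G(A,B)$ for every $a$. These functions span a dense subspace of $L^2(\R^d)$, by Moyal's identity.

(ii) Suppose that $\G(A,B)\ne\{0\}$, and let $\lambda\ne0$ be an eigenvalue of $AB$. If $\lambda$ is real, then $|\lambda|\varrho(\arg\lambda)\le|\lambda|<1$ by Lemma \ref{l:reduction}. If not, the same lemma gives $\G(J_1,J_\lambda)\ne\{0\}$. Lemma \ref{l:apriori} then shows that statement (II) of Theorem \ref{t:PL} holds for the pair $(t^{-1}J_1,t^{-1}J_\lambda)$, for every $t>1$. So $t^{-2}|\lambda|\varrho(\arg\lambda)<1$ for every $t>1$. We conclude that $\kappa(A,B)\le1$ and that all real eigenvalues of $AB$ have modulus less than $1$.
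\end{proof}

\section{The threshold function}\label{sec:rho}

In this last section we establish the properties of $\varrho$ and compare our threshold with the Gaussian one.

\begin{proof}[Proof of Theorem \ref{t:rho}]
In dimension one, $\G(1,\pm1)=\{0\}$. Theorem \ref{t:main}(i) then forces $\varrho(0)=\varrho(\pi)=1$.

If $\theta\notin\pi\Z$, the function from Theorem \ref{t:example} with $\lambda=e^{i\theta}$ lies in $\G((1+\delta)J_1,(1+\delta)J_\lambda)$. By Theorem \ref{t:main}(ii), $\varrho(\theta)\le(1+\delta)^{-2}<1$.

For the lower bound we produce eigenvalues in every direction. Let $I_1,I_2,I_1',I_2'\subset\T$ be arcs of small length $\varepsilon$, starting at the angles
\[
a_1=0,\qquad a_2=\pi,\qquad b_1=\pi/3,\qquad b_2=\pi/4 .
\]
For $\tau\in[0,1]$, put
\[
s=1_{I_1}-1_{I_2},\qquad s'=\tau1_{I_1'}-(1-\tau)1_{I_2'} .
\]
The operator $T_\tau=s'HsH\in\mathcal T$ leaves $L^2(I_1'\cup I_2')$ invariant. Rescale the arcs to unit length, and recall that $H$ has the kernel $(2\pi)^{-1}\cot\frac{t-t'}2$. As $\varepsilon\to0$, the restriction of $(2\pi/\varepsilon)^2T_\tau$ converges in norm, uniformly in $\tau$. The limit averages over each of the two arcs and then applies the matrix
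\[
M_\tau=-\diag(\tau,\tau-1)\,G,\qquad G=E\diag(1,-1)E^{\mathsf T},\qquad E_{kj}=\cot\frac{b_k-a_j}2 .
\]
The rows of $E$ are $(\cot\frac{b_k}2,-\tan\frac{b_k}2)$. Hence $\det E\ne0$, $G_{11}>0$, and $G_{22}>0$. Also
\[
\det M_\tau=\tau(1-\tau)(\det E)^2,\qquad\operatorname{tr}M_\tau=(1-\tau)G_{22}-\tau G_{11}.
\]
So we can fix a small $\tau_0>0$ such that $M_{\tau_0}$ has two distinct positive eigenvalues and $M_{1-\tau_0}$ has two distinct negative ones. For $\tau\in[\tau_0,1-\tau_0]$, the eigenvalues of $M_\tau$ have modulus at least $2c$, for some $c>0$.

Now fix $\varepsilon$ small. By continuity of Riesz projections, for $\tau\in[\tau_0,1-\tau_0]$ the real operator $(2\pi/\varepsilon)^2T_\tau$ has exactly two eigenvalues of modulus greater than $c$, counted with multiplicity, and they are close to those of $M_\tau$. They are the roots of $\mu^2-\alpha(\tau)\mu+\beta(\tau)$, where $\alpha$ and $\beta$ are real and continuous and $\beta>c^2$. The ratio $\alpha/(2\sqrt\beta)$ is greater than $1$ at $\tau_0$ and less than $-1$ at $1-\tau_0$. Given $\theta$, it equals $\cos\theta$ for some $\tau$, and the roots are then $\sqrt\beta\,e^{\pm i\theta}$. Thus $\varrho(\theta)\ge c(\varepsilon/2\pi)^2=:c_0$.
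\end{proof}

By a \emph{Gaussian} we mean a function $e^{-\frac12Mx\cdot x+b\cdot x}$, where $M$ is complex symmetric with $\Re M>0$, and $b\in\C^d$. We include a proof of the criterion quoted in the Introduction.

\begin{lemma}\label{l:Gauss}
The space $\G(A,B)$ contains a Gaussian if and only if $r(AB)<1$.
\end{lemma}

\begin{proof}
The Gaussian above lies in $\G(A,B)$ exactly when $\pm A<\Re M$ and $\pm B<\Re M^{-1}$. Writing $M=R+iS$, we have $\Re M^{-1}=(R+SR^{-1}S)^{-1}\le R^{-1}$. So $R^{-1/2}AR^{-1/2}$ and $R^{1/2}BR^{1/2}$ have norm less than $1$. Their product is similar to $AB$, and hence $r(AB)<1$.

Conversely, let $r(AB)<1$. After multiplying $A$ and $B$ by a number slightly greater than $1$, it suffices to find a real $R>0$ with $\pm A\le R$ and $\pm B\le R^{-1}$. The matrix $L=\big(\begin{smallmatrix}0&B\\A&0\end{smallmatrix}\big)$ has spectral radius less than $1$, and
\[
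D=\sum_{k\ge0}(L^k)^{\mathsf T}L^k=\diag(R_1,R_2)
\]
is positive definite. From $L^{\mathsf T}DL\le D$ we get $AR_2A\le R_1$ and $BR_1B\le R_2$. The geometric mean $X\#Y$ of two positive definite matrices is the largest symmetric $Z$ with $\big(\begin{smallmatrix}X&Z\\Z&Y\end{smallmatrix}\big)\ge0$, and $(X\#Y)^{-1}=Y^{-1}\#X^{-1}$ \cite[Section 4.1]{Bhatia}. Taking Schur complements, we obtain $\pm A\le R_1\#R_2^{-1}$ and $\pm B\le R_2\#R_1^{-1}$. So $R=R_1\#R_2^{-1}$ will do.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:main}]
Part (i) follows from Theorem \ref{t:main}(ii) and Lemma \ref{l:Gauss}. By Theorem \ref{t:rho}, $c_0\,r(AB)\le\kappa(A,B)\le r(AB)$, and the second inequality is strict unless a real eigenvalue has modulus $r(AB)$. Parts (ii) and (iii) now follow from Theorem \ref{t:main} and Lemma \ref{l:Gauss}.
\end{proof}

By Theorem \ref{t:main}, the numerical value of the threshold in any dimension is that of a planar pair $(J_1,J_\lambda)$. The first case to compute would be $1/\varrho(\pi/2)$, the supremum of all $t$ for which some nonzero $f$ has both $e^{\frac12|x_1^2-x_2^2|}f$ and $e^{t|\xi_1\xi_2|}\widehat f$ in $L^2(\R^2)$. We have shown that this number is finite and greater than $1$. We do not know its value, nor whether the supremum is attained.

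\end{document}
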